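\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{mydef}[theo]{Definition}

\newcommand{\Sect}{Sect.~}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{Exact measurement schemes for locally covariant\\ quantum field theories}
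\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fewster, Jubb and Ruep constructed asymptotic measurement schemes for the local observables of the linear scalar field, and asked whether a result of Stinespring type holds for general quantum field theories. Exact schemes have since been found, again for free fields. We answer the general question in the $C^*$-algebraic setting. In every locally covariant theory with the time-slice property, every observable localized in a compact part of a horizon-free region $N$ has an \emph{exact} measurement scheme, with a single Klein--Gordon field as the probe and a compact coupling zone in $N$. This includes all local observables in Minkowski spacetime. In fact every instrument with finitely many local Kraus operators is realized, up to a fixed automorphism that describes a time delay. Neither local covariance nor the condition on $N$ can be omitted, even for asymptotic schemes. There is a noncommutative theory on Minkowski spacetime that obeys the Fewster--Verch axioms and about which no probe can learn anything, and a bounded region of Minkowski spacetime permits the measurement of its observables in all locally covariant theories if and only if it is horizon-free.
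\end{abstract}

\vspace{1pc}
\noindent{\it Keywords}: measurement schemes, induced observables, local covariance, relative Cauchy evolution, impossible measurements

\section{Introduction}

Quantum measurement theory describes a measurement by letting the system interact with a probe and then reading a pointer observable $B$ of the probe. Suppose that, in every system state, the expected reading equals the expectation value that a system observable $A$ had before the interaction. Then the probe, its preparation, the interaction and $B$ are said to form a \emph{measurement scheme} for $A$. In quantum mechanics every observable has one. This follows from Stinespring's dilation theorem, and rests on the freedom to use any unitary as the interaction~\cite{Busch}.

In relativistic quantum field theory (QFT) that freedom is lost, because operations built from local operators can transmit signals faster than light~\cite{Sorkin,Jubb}. The framework of Fewster and Verch~\cite{FV} (the FV framework) avoids such signalling~\cite{BFR} by requiring the coupled system and probe to obey the axioms of algebraic QFT, and to differ from the uncoupled pair only in a compact coupling zone. It is then no longer clear which observables can be measured.

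The known answers concern free fields. Fewster, Jubb and Ruep~\cite{FJR} proved that every local observable of the linear scalar field is a limit of observables that have measurement schemes. Mandrysch and Navascu\'es~\cite{MN} realized Gaussian measurements of smeared fields. Fewster~\cite{Fewster} obtained exact schemes for all local observables of the Klein--Gordon field by locally rotating it into an identical probe, and indicated an extension to other linear theories. Mandrysch, Simmons and Navascu\'es~\cite{MSN} added asymptotic non-demolition schemes for the free field, and found causal channels with no FV realization. For interacting fields, Graham and Rejzner~\cite{GR} have constructed scattering maps and induced observables from given couplings. The paper~\cite{FJR} ends by asking whether arbitrary local observables of \emph{general} QFTs can be measured, at least asymptotically. To our knowledge this has remained open.

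We give an answer in three parts, working with $C^*$-algebras throughout.
\begin{enumerate}
\item \emph{For locally covariant theories there are exact schemes} (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Call a region $N$ horizon-free if it is filled by a smooth family of observers, none of whom has an event horizon in $N$. Examples are Minkowski spacetime, its double cones, connected stationary spacetimes, and small diamonds in any spacetime. Every observable and every finite positive operator valued measure (POVM) localized in a compact part of $N$ can be measured exactly, with coupling in $N$. No field equation, internal symmetry, reference state or split property is assumed.
\item \emph{The FV axioms alone do not suffice} (Theorem~\ref{thm:chain}). There is a noncommutative theory on Minkowski spacetime in which every probe and every coupling induce only multiples of the unit.
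\item \emph{The condition on $N$ is sharp for bounded regions of Minkowski spacetime} (Corollary~\ref{cor:sharp}). If such a region is not horizon-free, then in some locally covariant theory it contains an observable with no asymptotic scheme coupled in that region. On the expanding patch of de~Sitter spacetime, the same theory has local observables that cannot be approximated using any compact coupling zones.
\end{enumerate}

The idea behind the first result is as follows. A unitary $u$ localized in an extended region $O$ can carry a signal across $O$ in no time. Enlarging the coupling zone does not cure this, since a light signal that has jumped ahead stays ahead. However, a locally covariant theory is also defined on a spacetime whose light cones have been narrowed in a compact set, as in a medium of large refractive index. We use such a medium to hold the degrees of freedom of $O$ almost at rest. They are held for so long that ordinary light could travel from all the places where they enter to a single event $p$, and from $p$ to all the places where they leave. Seen from outside, whatever is done to them in the meantime might as well have been done at $p$, and an operation at one event cannot signal superluminally. The outcome is a coupled theory with scattering map
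\begin{equation}\label{eq:theta}
\Theta(X)=u^*\rho(X)u,
\end{equation}
where the delay $\rho$ does not depend on $u$. With every local unitary available, the quantum mechanical dilation argument applies.

The automorphism $\rho$ is a relative Cauchy evolution in the sense of Brunetti, Fredenhagen and Verch~\cite{BFV}, and deforming the metric is a method that goes back to~\cite{FNW}. That narrowed light cones are admissible in the FV framework is also noted in~\cite{GR}. The theme that Sorkin's measurements become possible once they are not required to be ideal appears, for quantum mechanical systems, in~\cite{GDS}. Our third result uses weak limits of transpositions, a device from the representation theory of the infinite symmetric group~\cite{Okounkov}.

The paper is organized as follows. \Sect\ref{sec:framework} fixes the framework. In \Sect\ref{sec:principle} we show how to insert an operation at one event, and in \Sect\ref{sec:delay} we reduce arbitrary local unitaries to that case. The measurement schemes are constructed in \Sect\ref{sec:exact} and the counterexamples in \Sect\ref{sec:nogo}, before we conclude in \Sect\ref{sec:discussion}. Three appendices contain the geometric construction and the proofs that the coupled theories inherit further axioms.

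\section{Measurement schemes in the FV framework}\label{sec:framework}

\subsection{Concepts from Lorentzian geometry}

Spacetimes $(M,g)$ are oriented, time-oriented and globally hyperbolic, of dimension $1+d\geq2$ and signature $(+,-,\dots,-)$. A \emph{region} is a nonempty open causally convex subset. Neither need be connected.\footnote{A theory given only for finitely many connected components is extended by inductive limits.} We write $O\Subset N$ if $\overline O$ is a compact subset of $N$. The causal hull of a set $X$ is $J^+(X)\cap J^-(X)$, its causal complement is $X^\perp=M\setminus(J^+(X)\cup J^-(X))$, and $X\perp Y$ means $Y\subseteq X^\perp$. The domain of dependence $D(X)$ consists of the points $x$ such that every inextendible causal curve through $x$ meets $X$. In particular, $X\perp Y$ implies $D(X)\perp Y$.

We use the following standard facts; see~\cite[Ch.~14]{ONeill} for the underlying causality theory. If $R$ is a region then so is $D(R)$, every Cauchy surface of $R$ is one of $D(R)$, and $D(R)$ is connected if $R$ is. Spacelike separated compact sets lie in spacelike separated regions. If $H$ is compact, then its hull is compact, the sets $J^\pm(H)$ are closed and meet Cauchy surfaces in compact sets, and every inextendible causal curve begins outside $J^+(H)$ and ends outside $J^-(H)$. Such a curve is connected, so it cannot be covered by $J^+(H)$ and $J^-(H)$ without meeting their intersection. Hence
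\begin{equation}\label{eq:curves}
\text{if $H$ is compact and causally convex, every inextendible causal curve meets $H\cup H^\perp$.}
\end{equation}

\subsection{Theories and couplings}

\begin{mydef}
A \emph{theory on $M$} is a unital $C^*$-algebra $\cA(M)$ with $C^*$-subalgebras $\cA(R)\ni\one$, labelled by the regions of $M$, such that
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item $\cA(R_1)\subseteq\cA(R_2)$ whenever $R_1\subseteq D(R_2)$;
\item $\cA(R_1)$ and $\cA(R_2)$ commute whenever $R_1\perp R_2$.
\end{enumerate}
\end{mydef}

Condition (T1) combines isotony with the time-slice property, and (T2) is Einstein causality. The compatibility axiom of~\cite{FV} is met by restricting the theory to subregions. We put $\cA(\emptyset)=\CC\one$. The theory has the \emph{Haag property} if, for each compact $H\subseteq M$, every element of $\cA(M)$ commuting with $\cA(H^\perp)$ lies in $\cA(L)$ for all connected regions $L\supseteq H$. This is the remaining axiom of~\cite{FV}. We do not need to assume it, but we will show that our couplings preserve it and that our counterexamples have it. The theory is \emph{additive} if $\cA(R)$ is generated by the $\cA(R_i)$ whenever a connected region $R$ is the union of regions $R_i$. Additivity is not among the FV axioms.

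\begin{mydef}[\cite{BFV}]
A \emph{locally covariant theory} is a functor that assigns a unital $C^*$-algebra to each spacetime, and an injective unital $*$-homomorphism to each isometric embedding that preserves the orientations and whose image is a region. We require that embeddings with spacelike separated images give commuting subalgebras, and that an embedding whose image contains a Cauchy surface gives an isomorphism.
\end{mydef}

The inclusions of regions turn a locally covariant theory into a theory on each spacetime. We say that it is additive, or has the Haag property, if this holds on every spacetime. Tensor products are always minimal, so the tensor product of two locally covariant theories is again one.

Let $K\subseteq M$ be compact. Since the definitions in~\cite{FV} involve only its hull, we take coupling zones to be causally convex. A region is \emph{exterior} if it is disjoint from $K$. The regions $M^\pm=M\setminus J^\mp(K)$ are exterior and satisfy $D(M^\pm)=M$.

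\begin{mydef}[\cite{FV}]
A \emph{coupled variant} of a theory $\cU$ on $M$, with coupling zone $K$, is a theory $\cC$ on $M$ together with $*$-isomorphisms $\chi_R:\cU(R)\to\cC(R)$ for all exterior regions $R$, such that $\chi_{R_2}$ restricts to $\chi_{R_1}$ whenever $R_1\subseteq R_2$. Its \emph{scattering map} is the automorphism $\Theta=\chi_{M^-}^{-1}\circ\chi_{M^+}$ of $\cU(M)$.
\end{mydef}

The identity $K^\perp=M^+\cap M^-$ and condition (T2) for $\cC$ give, respectively:
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $\Theta$ acts trivially on $\cU(K^\perp)$;
\item $\Theta(\cU(R^+))$ commutes with $\cU(R^-)$ for all regions $R^\pm\subseteq M^\pm$ with $R^+\perp R^-$.
\end{enumerate}

Now let $\cU=\cS\otimes\cP$ for a system $\cS$ and a probe $\cP$, and let $\sigma$ be a state of $\cP(M)$. The system element \emph{induced} by $B\in\cP(M)$ is
\begin{equation}
\varepsilon_\sigma(B)=\eta_\sigma(\Theta(\one\otimes B)),\qquad \eta_\sigma=\id\otimes\sigma .
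\end{equation}
These data form a \emph{measurement scheme} for $\varepsilon_\sigma(B)$. Following~\cite{FJR}, the scheme is \emph{Hermitian} if $B=B^*$, has \emph{coupling in $N$} if $K\subseteq N$, and has \emph{processing region} $L\subseteq M^+$ if $B\in\cP(L)$. An \emph{asymptotic measurement scheme} for $A$ is a net of schemes whose induced elements converge to $A$ in a specified topology. Our negative results hold for the weak topology of the Banach space $\cS(M)$, and so for every stronger one.

\section{A proof of principle}\label{sec:principle}

A unitary that is localized in every neighbourhood of one event cannot be used for superluminal signalling. Typical QFTs contain no such unitaries apart from phases. The following lemma shows that it is enough for a unitary to look pointlike from outside a coupling zone.

\begin{lem}\label{lem:gate}
Let $\cV$ be a coupled variant of a theory $\cU$ on $M$, with coupling zone $K$, isomorphisms $\iota_R$ and scattering map $\rho$. Let $p\in K$, let $u\in\cU(M)$ be unitary, and put $U=\iota_{M^-}(u)$. Suppose that for every exterior region $R$,
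\begin{enumerate}[label=\textup{(\alph*)}]
\item $U$ commutes with $\cV(R)$ if $R\perp\{p\}$;
\item $U\in\cV(R)$ if $p\in D(R)$.
\end{enumerate}
Then $\cU$ has a coupled variant $\cC$ with coupling zone $K$ and scattering map~\eqref{eq:theta}.
\end{lem}

\begin{proof}
Say that a region $R$ has \emph{type $0$} if $R\perp\{p\}$, \emph{type $1$} if $p\in D(R)$, and \emph{type $\pm$} if $p\notin D(R)$ and $R$ meets $J^\pm(p)$. A region meeting both $J^+(p)$ and $J^-(p)$ contains $p$, so each region has exactly one type. Let $\cV_0(R)$ consist of the elements of $\cV(R)$ that commute with $U$, and define
\begin{equation}\label{eq:C}
\cC(R)=\begin{cases}
\cV_0(R)&\text{for type }0,\\
\cV(R)&\text{for type }-,\\
U^*\cV(R)U&\text{for type }+,\\
\cW(R)&\text{for type }1,
\end{cases}
\end{equation}
where $\cW(R)$ is the $C^*$-subalgebra of $\cV(M)$ generated by $\cV(R)$ and $U$. We will use only the following properties of $\cW$, for regions $R,R_1,R_2$ of type $1$:
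\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item $\cW(R)$ contains $\cV(R)$ and $U$, and equals $\cV(R)$ if $R$ is exterior;
\item $\cW(R_1)\subseteq\cW(R_2)$ if $R_1\subseteq D(R_2)$;
\item $\cW(R)$ commutes with $\cV_0(R_0)$ for every region $R_0\perp R$.
\end{enumerate}
Note that $\cC(M)=\cV(M)$ and that $\cV_0(R)\subseteq\cC(R)$ for every type.

To check (T1), let $R_1\subseteq D(R_2)$. If $R_1$ has type $0$, then $\cC(R_1)\subseteq\cV_0(R_2)\subseteq\cC(R_2)$. If it has type $1$, so does $R_2$, and (W2) applies. Suppose it has type $-$, and pick $x\in R_1\cap J^-(p)$. We claim that $R_2$ has type $-$ or $1$. If $p\notin D(R_2)$, some future-inextendible causal curve starting at $p$ misses $R_2$. Extend it to the past through $x$ to an inextendible causal curve. This curve meets $R_2$, necessarily in $J^-(p)$, which proves the claim. In both cases $\cC(R_1)\subseteq\cV(R_2)\subseteq\cC(R_2)$. Type $+$ is treated in the same way, with time reversed and $U^*\cV U$ in place of $\cV$.

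To check (T2), let $R_1\perp R_2$. If one has type $1$, the other has type $0$ and (W3) applies. The types $+$ and $-$ cannot occur together. In the remaining cases, either $\cC(R_j)\subseteq\cV(R_j)$ for both $j$, or $\cC(R_j)\subseteq U^*\cV(R_j)U$ for both $j$, so the two algebras commute.

For exterior $R$, put $\chi_R=U^*\iota_R(\cdot)U$ if $R$ meets $J^+(p)$, and $\chi_R=\iota_R$ otherwise. Its range is $\cC(R)$: this is the definition for types $\pm$, follows from (a) for type $0$, and follows from (b) and (W1) for type $1$. For exterior $R_1\subseteq R_2$, the restriction property needs proof only if $R_2$ meets $J^+(p)$ and $R_1$ does not. Then $R_2$ misses $J^-(p)$, because $p\notin R_2$. So $R_1$ has type $0$, and the two maps agree on $\cU(R_1)$ by (a).

Finally, $M^+$ meets $J^+(p)$ and $M^-$ does not, so $\Theta(X)=\iota_{M^-}^{-1}(U^*\iota_{M^+}(X)U)=u^*\rho(X)u$.
\end{proof}

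\section{Local unitaries up to a delay}\label{sec:delay}

\subsection{Horizon-free regions}\label{sec:horizonfree}

\begin{mydef}
A region $N$ is \emph{horizon-free} if it carries a smooth future-directed timelike vector field $V$ such that $N\subseteq I^-(\gamma)$ for every maximal integral curve $\gamma$ of $V$.
\end{mydef}

We give three classes of examples.
\begin{enumerate}
\item A connected region with a complete timelike conformal Killing field is horizon-free. Indeed, the chronological past in $N$ of an orbit is open and invariant under the flow. It is also closed in $N$, since flowing backwards takes any point of its closure into it. Hence it is all of $N$. This covers Minkowski spacetime, the Einstein static universe, the Schwarzschild exterior and the static patch of de~Sitter spacetime.
\item Let $N$ be a region of Minkowski spacetime with a \emph{top point}, meaning a point $q\in\overline N$ with $N\subseteq I^-(q)$. Double cones are examples. If $x\in N$, the chronological future of each point of the segment $[x,q)$ contains $q$ and hence meets $N$, so the segment lies in $N$. The integral curves of $V(x)=q-x$ therefore tend to $q$, and $N$ is horizon-free.
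\item In any spacetime, a diamond $I^+(q')\cap I^-(q)$ whose closure lies in a convex normal neighbourhood is horizon-free. One takes $V$ tangent to the timelike geodesics ending at $q$. Thus horizon-free regions form a base of the topology.
\end{enumerate}

\subsection{The delayed dynamics}

Let $g'$ be a time-oriented Lorentzian metric that equals $g$ outside a compact causally convex set $K$. We call it \emph{slow} if every future-directed $g'$-causal vector is future-directed and $g$-causal. Cauchy surfaces for $g$ are then Cauchy surfaces for $g'$, so $(M,g')$ is globally hyperbolic. The symbols $D'$ and $\perp'$ refer to $g'$, while unprimed notions always refer to $g$. Every region $R$ is a $g'$-region, $D(R)\subseteq D'(R)$, and $X\perp Y$ implies $X\perp'Y$.

Let $\cU$ be locally covariant, and write $\cU'$ for the theory that it defines on $(M,g')$. By the preceding observations, $\cV(R):=\cU'(R)$ is a theory on $(M,g)$. An exterior region $R$ is the same spacetime in both metrics, so functoriality supplies isomorphisms $\iota_R:\cU(R)\to\cV(R)$ compatible with restriction. Hence $\cV$ is a coupled variant of $\cU$. Its scattering map is the relative Cauchy evolution, which we denote by $\rho_\cU$. By construction, $\rho_{\cS\otimes\cP}=\rho_\cS\otimes\rho_\cP$.

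\begin{theo}\label{thm:unitary}
Let $O\Subset N$ be regions of $M$, with $N$ horizon-free. There are a compact causally convex $K\subseteq N$ and a slow metric $g'$, equal to $g$ outside $K$, such that the following hold for every locally covariant theory $\cU$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every unitary $u\in\cU(O)$, the map $X\mapsto u^*\rho_\cU(X)u$ is the scattering map of a coupled variant $\cC$ of $\cU$ with coupling zone $K$.
\item $\rho_\cU^{-1}(\cU(O))\subseteq\cU(L)$ for every region $L\subseteq M^+$ with $K\subseteq D(L)$.
\item If $\cU$ has the Haag property, then $\cC$ can be chosen to have it.
\end{enumerate}
\end{theo}

The geometric input is the next lemma, which is proved in Appendix~\ref{app:slow}. Its last assertion says that a signal passing through the set $G$ is delayed enough to have made a detour through $p$.

\begin{lem}\label{lem:slow}
For $O$ and $N$ as above, there are a compact causally convex $K\subseteq N$, a slow metric $g'$ equal to $g$ outside $K$, a compact connected set $G\subseteq K$ and a point $p\in G$ such that $O\subseteq M^-$ and $O\subseteq D'(G)$. Moreover, for every inextendible $g'$-causal curve meeting $G$, there is an inextendible $g$-causal curve through $p$ that has the same points outside $K$.
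\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Take $K,g',G,p$ from Lemma~\ref{lem:slow}. Since $O\subseteq M^-$, we have $U=\iota_{M^-}(u)\in\cU'(O)$. Let $R$ be an exterior region. By the last assertion of that lemma, no inextendible $g'$-causal curve through $G$ meets $R$ if $R\perp\{p\}$, and every such curve meets $R$ if $p\in D(R)$. As $O\subseteq D'(G)$, we obtain
\begin{equation}\label{eq:pointlike}
R\perp\{p\}\ \Longrightarrow\ O\perp'R,\qquad\qquad p\in D(R)\ \Longrightarrow\ G\cup O\subseteq D'(R).
\end{equation}
These give hypotheses (a) and (b) of Lemma~\ref{lem:gate}, which proves (i). Taking $R=L$ in the second implication gives
$\iota_{M^-}(\cU(O))=\cU'(O)\subseteq\cU'(L)=\iota_{M^+}(\cU(L))$,
which is (ii). Part (iii) requires a larger choice of the algebras $\cW(R)$ and is proved in Appendix~\ref{app:haag}.
\end{proof}

The theory~\eqref{eq:C} need not be additive, because it attributes to $p$ an operation that takes place throughout $G$. In the most important cases one can contract $G$ to $p$ at subluminal speed and remove this feature. The proof is given in Appendix~\ref{app:additive}.

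\begin{prop}\label{prop:additive}
Suppose that $N$ is conformal to $(\RR\times\RR^d,\mathrm dt^2-h)$, where $h$ is a complete Riemannian metric independent of $t$. Then $K$, $g'$ and $\cC$ in Theorem~\ref{thm:unitary} can be chosen so that, in addition, $\cC$ is additive whenever $\cU$ is.
\end{prop}

This applies to Minkowski spacetime and, with $h$ hyperbolic, to its double cones.

\section{Exact measurement schemes}\label{sec:exact}

In this section the probe $\cP$ is one real Klein--Gordon field, quantized by Weyl algebras. It is a locally covariant theory~\cite{BFV}. Our main result is the following.

\begin{theo}\label{thm:main}
Let $\cS$ be any locally covariant theory, and let $O\Subset N$ be regions of $M$ with $N$ horizon-free. There are a compact $K\subseteq N$, a probe state $\sigma$ and an automorphism $\rho_\cS$ of $\cS(M)$ with the following property. For all $k_1,\dots,k_n\in\cS(O)$ with $\sum_jk_j^*k_j=\one$, there are a coupled variant $\cC$ of $\cS\otimes\cP$ with coupling zone $K$, and a Hermitian $b\in\cP(M)$, such that
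\begin{equation}\label{eq:instrument}
\eta_\sigma\big(\Theta(X\otimes f(b))\big)=\sum_{j=1}^nf(j)\,k_j^*\,\rho_\cS(X)\,k_j
\end{equation}
for all $X\in\cS(M)$ and all continuous $f:\RR\to\CC$. The pointer $b$ lies in $\cP(L)$ for every region $L\subseteq M^+$ with $K\subseteq D(L)$. If $\cS\otimes\cP$ has the Haag property, so does $\cC$. For $N$ as in Proposition~\ref{prop:additive}, the same holds for additivity.
\end{theo}

\paragraph*{Remark:} The pointer shows the value $j$ with probability $\omega(k_j^*k_j)$ in the system state $\omega$, and the state is updated by the Kraus operator $k_j$ followed by the delay. In particular, the L\"uders measurement of any projection in $\cS(O)$ becomes an FV measurement once the delay is appended. For precompact $N$, the permitted processing regions include all those of~\cite{FJR}, namely the regions $L\subseteq M\setminus J^-(\overline N)$ with $N\subseteq D(L)$.

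\medskip

The proof uses Kadison's transitivity theorem~\cite[Thm.~5.2.2]{Murphy}: if $\pi$ is an irreducible representation of a $C^*$-algebra, then any bounded self-adjoint operator agrees, on any given finite-dimensional subspace, with $\pi(a)$ for some Hermitian $a$.

\begin{proof}
Take $K$ and $g'$ from Theorem~\ref{thm:unitary}, or from Proposition~\ref{prop:additive} where it applies. Choose real test functions $f_1,f_2$ supported in $O$ whose symplectic product is $1$. The Weyl generators of their real span generate a copy $\cP_0\subseteq\cP(O)$ of the Weyl algebra of one degree of freedom. Let $\pi$ be its Schr\"odinger representation, which is irreducible, and let $\xi_0,\xi_1,\dots$ be the normalized Hermite functions. Let $\sigma$ be any state of $\cP(M)$ extending $\langle\xi_0,\pi(\cdot)\xi_0\rangle$.

By transitivity there are $b_0=b_0^*$ and $a_1,\dots,a_n$ in $\cP_0$ such that, for $0\leq l\leq n$,
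\begin{equation}
\pi(b_0)\xi_l=l\,\xi_l,\qquad \pi(a_j)\xi_l=\delta_{l0}\,\xi_j,\qquad \pi(a_j^*)\xi_l=\delta_{lj}\,\xi_0 .
\end{equation}
To obtain $a_j$, apply the theorem to the real and imaginary parts of $|\xi_j\rangle\langle\xi_0|$. Define
\begin{equation}
w=\sum_{j=1}^n\big(k_j\otimes a_j-k_j^*\otimes a_j^*\big),\qquad u=\exp\big(\tfrac{\pi}{2}w\big).
\end{equation}
Then $u$ is a unitary in $\cS(O)\otimes\cP_0$. Represent $\cS(M)$ faithfully on a Hilbert space $\mathcal H$, and represent $\cP_0$ by $\pi$. For $\psi\in\mathcal H$, the operator $w$ maps $\psi\otimes\xi_0$ to $\sum_jk_j\psi\otimes\xi_j$, and maps the latter vector to $-\psi\otimes\xi_0$. Hence $u(\psi\otimes\xi_0)=\sum_jk_j\psi\otimes\xi_j$. Taking matrix elements between vectors of the form $\psi\otimes\xi_0$ gives
\begin{equation}\label{eq:dilation}
\eta_\sigma\big(u^*(Y\otimes f(b_0))u\big)=\sum_{j=1}^nf(j)\,k_j^*Yk_j\qquad(Y\in\cS(M)).
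\end{equation}

Let $\cC$ be the coupled variant provided by Theorem~\ref{thm:unitary} or Proposition~\ref{prop:additive} for $\cU=\cS\otimes\cP$ and this $u$. Put $b=\rho_\cP^{-1}(b_0)$. Then $\Theta(X\otimes f(b))=u^*(\rho_\cS(X)\otimes f(b_0))u$, so~\eqref{eq:dilation} yields~\eqref{eq:instrument}. The localization of $b$ is Theorem~\ref{thm:unitary}(ii), applied to $\cP$.
\end{proof}

The Klein--Gordon field plays no special role here. Any locally covariant probe will do if $\cP(O)$ has a unital $C^*$-subalgebra with an infinite-dimensional irreducible representation.

\begin{corol}\label{cor:main}
Fix $\cS$, $O$, $N$, $K$, $\sigma$ and $L$ as in Theorem~\ref{thm:main}. Each of the following is achieved by a suitable coupling with coupling zone $K$, probe state $\sigma$ and processing region $L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every finite POVM in $\cS(O)$ is induced by a POVM of the probe.
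\item For every Hermitian $A\in\cS(O)$ and every $\delta>0$, there is a Hermitian probe element $B$ with
\begin{equation}\label{eq:variance}
\varepsilon_\sigma(B)=A,\qquad\|B\|=\|A\|,\qquad0\leq\varepsilon_\sigma(B^2)-A^2\leq\delta^2\one .
\end{equation}
\item Every element of $\cS(O)$ has a measurement scheme.
\end{enumerate}
\end{corol}

\begin{proof}
We use~\eqref{eq:instrument} with $X=\one$.

(i) For a POVM $(E_j)$ take $k_j=E_j^{1/2}$. The probe effects are $\theta_j(b)$, where $(\theta_j)$ is a continuous partition of unity on $\RR$ with $\theta_j(l)=\delta_{jl}$ for $1\leq l\leq n$.

(ii) We may assume $A\neq0$. Choose $-\|A\|=x_1<\dots<x_n=\|A\|$ with gaps at most $2\delta$. Let $\phi_j$ be the piecewise linear functions on $[x_1,x_n]$ with these nodes and $\phi_j(x_l)=\delta_{jl}$. Then $\sum_j\phi_j=1$ and $\sum_jx_j\phi_j(x)=x$, while for $x\in[x_l,x_{l+1}]$,
\[
\sum_jx_j^2\phi_j(x)-x^2=(x-x_l)(x_{l+1}-x)\in[0,\delta^2].
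\]
Take $k_j=\phi_j(A)^{1/2}$ and $B=f(b)$, where $f$ is real and continuous, $f(j)=x_j$ and $|f|\leq\|A\|$. Applying~\eqref{eq:instrument} to $f$ and $f^2$ gives the first and last statements in~\eqref{eq:variance}. The norms are equal because $\varepsilon_\sigma$ is contractive.

(iii) By the construction in (ii), the real and imaginary parts of an element lie in the spans of POVMs $(E_j)$ and $(E_l')$. Apply (i) to the POVM consisting of all the $\frac12E_j$ and $\frac12E_l'$, and use linearity.
\end{proof}

By~\eqref{eq:variance}, the pointer is an unbiased estimator of $A$ whose variance exceeds that of $A$ by at most $\delta^2$ in every state. There is thus no counterpart of the diverging effort that accompanies the approximations in~\cite{FJR}. Limits are needed only for elements of $\cS(N)$ that are not localized in any $O\Subset N$. By the corollary, every element in the closure of $\bigcup_{O\Subset N}\cS(O)$, in any topology, has an asymptotic scheme for that topology with coupling in $N$.

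\section{Observables without measurement schemes}\label{sec:nogo}

We now show that both hypotheses are needed. In this section the probe $\cP$ is an arbitrary theory on $M$, and the coupled variant of $\cS\otimes\cP$ is arbitrary too. Only (S1) and (S2) will be used.

\subsection{Permutations of light rays}

For a set $\Gamma$, let $\Sym(\Gamma)$ be the group of permutations that move finitely many points. Let $\fR(\Gamma)$ be its reduced group $C^*$-algebra, with regular representation $\lambda$ and canonical trace $\tau$. We recall some standard facts~\cite[Sect.~2.5]{BO}. An element $X\in\fR(\Gamma)\otimes\cP(M)$ is determined by its coefficients $X_s=(\tau\otimes\id)((s^{-1}\otimes\one)X)$. For $\Delta\subseteq\Gamma$ there is a conditional expectation $\EE_\Delta$ onto $\fR(\Delta)\otimes\cP(M)$, which deletes the coefficients with $s\notin\Sym(\Delta)$. We say that $X$ is \emph{supported in $\Delta$} if $\EE_\Delta X=X$, and we abbreviate $s\otimes\one$ to $s$.

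\begin{lem}\label{lem:support}
If $\Delta$ is infinite and $X$ commutes with $\Sym(\Delta)$, then $X$ is supported in $\Gamma\setminus\Delta$.
\end{lem}

\begin{proof}
As $X$ is a norm limit of finite sums, only finitely many of its coefficients exceed a given positive number in norm. A permutation that moves a point of $\Delta$ has infinitely many conjugates under $\Sym(\Delta)$. They all have the same coefficient, which must therefore vanish.
\end{proof}

By a \emph{ray} we mean an unparametrized inextendible null geodesic. For a set $\Gamma$ of rays in $M$, put
\begin{equation}
\cS_\Gamma(R)=\fR(\{\gamma\in\Gamma:\gamma\cap R\neq\emptyset\}).
\end{equation}
This is a theory on $M$, because a ray meeting $D(R)$ meets $R$, and no ray meets two spacelike separated regions. We use two choices of $\Gamma$.

The \emph{chain theory} is defined on Minkowski spacetime by the parallel rays
\[
\ell_n=\{t-x^1=n,\ x^2=\dots=x^d=0\},\qquad n\in\mathbb Z .
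\]

The \emph{ray theory} is defined on every spacetime by the set of all rays. It is locally covariant: each ray of a region $R$ extends uniquely to a ray of $M$, and by causal convexity this is a bijection onto the rays of $M$ that meet $R$. It is also additive. Indeed, if a connected region is the union of regions $R_i$, then any two rays meeting it are joined by a finite sequence of rays in which neighbours meet a common $R_i$, and their transposition is a product of transpositions of neighbours.

Both theories have the Haag property. To see this, replace the compact set $H\subseteq L$ by its hull. If $H^\perp=\emptyset$, then $D(L)=M$ by~\eqref{eq:curves}. Otherwise infinitely many rays of $\Gamma$ meet $H^\perp$. By Lemma~\ref{lem:support} and~\eqref{eq:curves}, an element commuting with $\cS_\Gamma(H^\perp)$ is then supported on rays that meet $H$, and so lies in $\cS_\Gamma(L)$.

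\subsection{A theory that cannot be probed}

\begin{theo}\label{thm:chain}
Let $\cS$ be the chain theory. For every probe, every coupled variant with compact coupling zone and every probe state, all induced elements are multiples of $\one$. Hence no other element of $\cS(M)$ has an asymptotic measurement scheme.
\end{theo}

\begin{proof}
Let $s_n$ be the transposition of $\ell_n$ and $\ell_{n+1}$. We show by induction that $\Theta(s_n)=s_n$. For all sufficiently negative $n$, both rays miss $K$ and hence meet $K^\perp$, so this follows from (S1).

Suppose that $\Theta(s_m)=s_m$ for all $m<n$, and put $Y=\Theta(s_n)$. Then $Y$ commutes with the $s_m$ for $m\leq n-2$, which generate $\Sym(\{\ell_m:m\leq n-1\})$. Next, choose points of $\ell_n\cap M^+$ and $\ell_{n+1}\cap M^+$ with $t+x^1>0$, and for each $m\geq n+2$ a point of $\ell_m\cap M^-$ with $t+x^1<0$. The former are spacelike to the latter, since the differences of $t-x^1$ and of $t+x^1$ have opposite signs. By (S2), applied to finitely many of these points at a time, $Y$ commutes with $\Sym(\{\ell_m:m\geq n+2\})$.

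Lemma~\ref{lem:support} now shows that $Y$ is supported in $\{\ell_n,\ell_{n+1}\}$. Writing $s=s_n$ and $r=s_{n-1}$, we have $Y=\one\otimes a+s\otimes b$ for some $a,b\in\cP(M)$. Applying $\Theta$ to $rsr=srs$ gives $rYr=YrY$, that is,
\[
\one\otimes a+rsr\otimes b=r\otimes a^2+rs\otimes ab+sr\otimes ba+rsr\otimes b^2 .
\]
The five permutations that occur are distinct, so $a=0$ and $b=b^2$. Since $Y$ is unitary, $b=\one$. This completes the induction.

It follows that $\Theta(\one\otimes B)$ commutes with every permutation. By Lemma~\ref{lem:support} it lies in $\one\otimes\cP(M)$, so $\varepsilon_\sigma(B)\in\CC\one$.
\end{proof}

\subsection{Horizons as an obstruction}

In the ray theory, the transposition of two rays can be measured only if the coupling lasts long enough for signals from both of them to meet.

\begin{theo}\label{thm:rays}
Let $\cS$ be the ray theory on $M$, and let $c=(\gamma_1\,\gamma_2)$ be the transposition of two rays. Consider any probe and any coupled variant with coupling zone $K$. Suppose that $M^+$ contains a noncompact spacelike Cauchy surface $\Sigma$ of $M$ with
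\begin{equation}\label{eq:separated}
J^+(\gamma_1)\cap J^+(\gamma_2)\cap\Sigma=\emptyset .
\end{equation}
Then $\tau(c\,\varepsilon_\sigma(B))=0$ for every probe state $\sigma$ and every $B\in\cP(M)$.
\end{theo}

\paragraph*{Remark:} The observable $c$ takes the definite values $\pm1$ in the states $\omega_\pm=\tau((\one\pm c)\,\cdot\,)$. The theorem says that these two states give identical statistics for every probe observable. In particular, $c$ is not a weak limit of elements induced by such schemes.

\begin{proof}
Choose $x_j\in\gamma_j\cap M^-$ to the past of $\Sigma$. Since $\Sigma$ is noncompact, it contains a point $y$ spacelike to $K\cup\{x_1,x_2\}$. Fix a ray $\zeta$ through $y$. Let $\Gamma_j$ be the set of rays meeting $\Sigma\cap J^+(x_j)$. Each ray meets $\Sigma$ exactly once, so $\Gamma_1$, $\Gamma_2$ and $\{\zeta\}$ are disjoint. Let $\Phi$ be the infinite set of rays that meet $K^\perp$, other than $\gamma_1,\gamma_2,\zeta$. Define
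\[
Z_j=\Theta^{-1}\big((\gamma_j\,\zeta)\big),\qquad W=Z_2(\one\otimes B)Z_1 .
\]

\emph{Step 1: $Z_j$ is supported in $(\Gamma_j\cup\{\zeta\})\setminus\Phi$.} By (S1), $Z_j$ commutes with $\Sym(\Phi)$. Let $\Psi_j$ be the infinite set of rays meeting $\Sigma\setminus(J^+(x_j)\cup\{y\})$. This part of $\Sigma$ lies in $M^+$ and is spacelike to $\{x_j,y\}\subseteq M^-$, so by (S2) $Z_j$ also commutes with $\Sym(\Psi_j)$. A ray outside $\Gamma_j\cup\Psi_j$ passes through $y$ and hence belongs to $\Phi\cup\{\zeta\}$. The claim follows from Lemma~\ref{lem:support}.

\emph{Step 2: a weak limit.} Choose distinct $\zeta_1,\zeta_2,\ldots\in\Phi$, and put $r_k=(\zeta\,\zeta_k)$ and $\EE=\EE_{\Gamma\setminus\{\zeta\}}$. By (S1), $\Theta(r_k)=r_k$. Call a representation $\pi$ of $\cS(M)\otimes\cP(M)$ \emph{mixing} if $\pi(r_k)\to0$ in the weak operator topology. Every representation $\lambda\otimes\pi_\cP$ is mixing, because the $r_k$ are distinct group elements. So are its compositions with $\Theta^{\pm1}$. We claim that
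\begin{equation}\label{eq:weak}
\pi(r_kXr_k)\longrightarrow\pi(\EE X)\quad\text{weakly}
\end{equation}
whenever $\pi$ is mixing and $X$ is supported in $\Gamma\setminus\Phi$. By linearity and norm approximation it suffices to consider $X=s\otimes b$ with $s\in\Sym(\Gamma\setminus\Phi)$. If $s$ fixes $\zeta$, then $r_kXr_k=X=\EE X$. Otherwise $\EE X=0$ and $s=(\zeta\,\beta)s'$, where $\beta=s\zeta$ and $s'$ fixes $\zeta$ and all the $\zeta_k$. Then
\[
r_ksr_k=(\zeta_k\,\beta)s'=(\zeta\,\beta)\,r_k\,(\zeta\,\beta)s',
\]
which tends weakly to zero in $\pi$. This proves~\eqref{eq:weak}.

\emph{Step 3: $\EE W=0$.} Let $\pi=\lambda\otimes\pi_\cP$ with $\pi_\cP$ faithful, so that $\pi$ is faithful. Apply~\eqref{eq:weak} to both sides of
\[
\pi(r_kZ_jr_k)=(\pi\circ\Theta^{-1})\big(r_k(\gamma_j\,\zeta)r_k\big).
\]
The left side tends to $\pi(\EE Z_j)$ and the right side to zero, so $\EE Z_j=0$. Together with Step~1, this shows that $Z_j$ is a norm limit of finite sums of terms $s_j\otimes b$, where $s_j\in\Sym(\Gamma_j\cup\{\zeta\})$ moves $\zeta$. For such terms, $s_1\zeta$ lies in $\Gamma_1$ and is fixed by $s_2$. Hence $s_2s_1$ moves $\zeta$, and $\EE W=0$.

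\emph{Step 4: conclusion.} The element $Y=\Theta(\one\otimes B)$ commutes with $r_k=\Theta(r_k)$. Therefore
\[
\Theta(r_kWr_k)=(\gamma_2\,\zeta_k)\,Y\,(\gamma_1\,\zeta_k).
\]
By Step~1, $W$ is supported in $\Gamma\setminus\Phi$. By Steps~2 and~3, the displayed sequence tends weakly to zero in $\lambda\otimes\pi_\sigma$, where $\pi_\sigma$ is the GNS representation of $\sigma$. The functional $(\tau\otimes\sigma)(c\,\cdot\,)$ is a matrix element of this representation. On the other hand, $\tau$ is a trace and $(\gamma_1\,\zeta_k)\,c\,(\gamma_2\,\zeta_k)=c$, so for every $k$,
\[
(\tau\otimes\sigma)\big(c\,\Theta(r_kWr_k)\big)=\tau\big(c\,(\gamma_2\,\zeta_k)\,\varepsilon_\sigma(B)\,(\gamma_1\,\zeta_k)\big)=\tau(c\,\varepsilon_\sigma(B)).
\]
This constant must vanish.
\end{proof}

\begin{corol}\label{cor:sharp}
For a bounded region $N$ of Minkowski spacetime, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
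\item $N$ has a top point.
\item $N$ is horizon-free.
\item In every locally covariant theory, every observable localized in a region $O\Subset N$ has a measurement scheme with coupling in $N$.
\item In every locally covariant theory, every such observable has an asymptotic measurement scheme, for the weak topology, with coupling in $N$.
\end{enumerate}
\end{corol}

\begin{proof}
We showed (i)$\Rightarrow$(ii) in \Sect\ref{sec:horizonfree}, (ii)$\Rightarrow$(iii) is Corollary~\ref{cor:main}, and (iii)$\Rightarrow$(iv) is trivial.

Suppose that (i) fails. Let $t_0=\sup_Nt$, and choose $q\in\overline N$ with time coordinate $t_0$. Then $N\not\subseteq I^-(q)$, and since $N$ is open it contains a point $(t_1,\mathbf x_1)\notin J^-(q)$. For $(t_2,\mathbf x_2)\in N$ close enough to $q$,
\begin{equation}\label{eq:far}
|\mathbf x_2-\mathbf x_1|>(t_0-t_1)+(t_0-t_2).
\end{equation}
Let $\mathbf e$ be the unit vector along $\mathbf x_2-\mathbf x_1$. Let $\gamma_1$ and $\gamma_2$ be the rays through these two points with velocities $\mathbf e$ and $-\mathbf e$. Then $\mathbf e\cdot(\mathbf x-\mathbf x_1)\leq t-t_1$ on $J^+(\gamma_1)$, and $\mathbf e\cdot(\mathbf x_2-\mathbf x)\leq t-t_2$ on $J^+(\gamma_2)$. Adding these inequalities and comparing with~\eqref{eq:far} proves~\eqref{eq:separated} for $\Sigma=\{t=t_0\}$.

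This surface lies in $M^+$ for every coupling zone $K\subseteq N$. The observable $(\gamma_1\,\gamma_2)$ of the ray theory is localized in the hull $O\Subset N$ of small neighbourhoods of the two points. By Theorem~\ref{thm:rays}, (iv) fails.
\end{proof}

\begin{corol}
On the expanding patch of de~Sitter spacetime, the ray theory has an observable that is localized in a precompact region and has no asymptotic measurement scheme, wherever the compact coupling zones are placed.
\end{corol}

\begin{proof}
The patch is conformal to the half-space $\{t<0\}$ of Minkowski spacetime, so it has the same rays and causal relations. Choose two of its points obeying~\eqref{eq:far} with $t_0=0$, and define $\gamma_1,\gamma_2$ as above. Every compact $K$ lies below some Cauchy surface $\{t=-\epsilon\}$, and~\eqref{eq:separated} holds on that surface. Theorem~\ref{thm:rays} therefore applies to every scheme.
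\end{proof}

\section{Discussion and Outlook}\label{sec:discussion}

The question raised in~\cite{FJR} has a negative answer if a general QFT means any theory obeying the FV axioms. For locally covariant theories and horizon-free regions it has a positive answer, with exact schemes. The chain theory illustrates the difference: its rays are discrete and move at the speed of light, so none of them can be held back without disturbing infinitely many others. A locally covariant theory can always be slowed down, and a delay is the only price that causality then exacts for an arbitrary finite instrument. In particular, the local observables of every such theory on Minkowski spacetime can all be measured.

Our results have limits. Like Stinespring's theorem, Theorem~\ref{thm:main} is an existence statement: the coupled theories obey the FV axioms, but we do not derive them from Lagrangians. It concerns bounded observables and instruments with finitely many Kraus operators. For the free scalar field, the schemes of~\cite{FJR,Fewster} have Lagrangian couplings, apply to unbounded field polynomials, and need no condition on horizons. Corollary~\ref{cor:sharp} shows that the last of these features cannot extend to all locally covariant theories.

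Two questions remain. First, we have characterized the admissible regions only among bounded regions of Minkowski spacetime. In curved spacetimes, lensing and topology leave a gap between horizon-freeness and the necessary condition of Theorem~\ref{thm:rays}. Second, our counterexamples are kinematical models, for which we claim no vacuum representation. It would be interesting to know whether the spectrum condition and the split property could replace either of our hypotheses.

\appendix

\section{Proof of Lemma~\ref{lem:slow}}\label{app:slow}

The region $N$ is globally hyperbolic. By~\cite{BS} it carries a smooth function $t$ with timelike gradient that increases to the future and takes every real value on each inextendible causal curve of $N$. Adding a constant, we arrange that $t<-1$ on $\overline O$. Rescale the vector field $V$ so that $Vt=1$. Its maximal integral curves are inextendible in $N$, so its flow identifies $N$ with $\RR\times S$, where $S=t^{-1}(0)$ and $V=\partial_t$. Since $N$ lies in the past of one integral curve, $N$ and $S$ are connected.

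Fix a complete Riemannian metric $h$ on $S$. Let $Q_0$ be a closed $h$-ball, with centre $x_0$, that contains the compact set $J^+(\overline O)\cap S$. Let $Q_1$ and $Q_2$ be the concentric closed balls with radius larger by $1$ and $2$. All three are compact and connected.

The open sets $I^-(t,x_0)$ increase with $t$ and cover $N$. By compactness there is $t_1>0$ such that $p=(t_1,x_0)$ has $\{0\}\times Q_2$ in its chronological past. Likewise, the open sets $\{x\in S:(t,x)\in I^+(p)\}$ increase with $t$ and cover $S$, because $p$ lies in the past of every integral curve. So for some $t_2>t_1$,
\begin{equation}\label{eq:ends}
\{0\}\times Q_2\subseteq I^-(p),\qquad\{t_2\}\times Q_2\subseteq I^+(p).
\end{equation}

Put $Z=[0,t_2]\times Q_2$ and $G=\{t_1\}\times Q_1$. The $g$-causal vectors $X=\partial_t+v$ based in $Z$, with $v$ tangent to $S$, form a compact set. Thus $g(X,X)\leq C$ for all of them and some $C>0$. Choose $\Lambda>Ct_2^2$ and a nonnegative $\kappa\in C_c^\infty(N)$ that is supported in $\{t>-1\}$ and equals $\Lambda$ on $Z$. Pull $h$ back to $N$ and define
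\begin{equation}\label{eq:metric}
g'=g-\kappa h,\qquad K=J^+(\supp\kappa)\cap J^-(\supp\kappa).
\end{equation}
We have $g'(V,\cdot)=g(V,\cdot)$ and $g'(X,X)\leq g(X,X)$ for all $X$. Hence $g'$ is positive on $V$ and negative definite on the orthogonal complement of $V$, and it is a slow Lorentzian metric. The set $K$ is compact and causally convex, and $Z\subseteq K\subseteq N\cap\{t>-1\}$. In particular, $O\subseteq M^-$.

If $X=\partial_t+v$ is $g'$-causal at a point of $Z$, then $\Lambda h(v,v)\leq g(X,X)\leq C$. So $g'$-causal curves in $Z$ have $h$-speed less than $1/t_2$, and move a distance less than $1$ during the interval $[0,t_2]$. An inextendible $g'$-causal curve through $O$ is $g$-causal, so it passes through $\{0\}\times Q_0$, and hence through $G$. This proves $O\subseteq D'(G)$.

By the same bound, an inextendible $g'$-causal curve through $G$ stays in $Z$ for $0\leq t\leq t_2$. By~\eqref{eq:ends}, this segment can be replaced by a timelike curve through $p$ with the same endpoints. Both segments lie in $K$, by causal convexity. This proves the last assertion.\qed

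\section{The Haag property of the coupled theory}\label{app:haag}

We prove Theorem~\ref{thm:unitary}(iii), keeping the notation of its proof. For a region $R$ of type $1$, redefine $\cW(R)$ as the $C^*$-algebra of those elements that
\begin{itemize}
\item lie in $\cU'(T)$ for every $g'$-region $T\supseteq D(R)\cup G$, and
\item commute with $\cV_0(R_0)$ for every region $R_0\perp R$.
\end{itemize}
Properties (W2) and (W3) are immediate. The algebra contains $\cV(R)$, and it contains $U$ because $O\subseteq D'(G)$. If $R$ is exterior, then $T=D'(R)$ is admissible by~\eqref{eq:pointlike}, so $\cW(R)=\cV(R)$. Thus (W1) holds, and the proof of Lemma~\ref{lem:gate} applies to this choice.

Let $H$ be compact, let $L\supseteq H$ be a connected region, and let $X$ commute with $\cC(H^\perp)$. We must show that $X\in\cC(L)$. We may replace $H$ by its hull. We may also assume $H^\perp\neq\emptyset$, since otherwise $D(L)=M$. By~\eqref{eq:curves},
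\begin{equation}\label{eq:perps}
H^{\perp'}\subseteq D'(H^\perp),\qquad\text{so that}\qquad\cU'(H^{\perp'})\subseteq\cV(H^\perp).
\end{equation}
The Haag property of $\cU'$ therefore gives:
\begin{equation}\label{eq:haagV}
\text{every element commuting with $\cV(H^\perp)$ lies in $\cV(L)$.}
\end{equation}
We distinguish cases by the type of $H^\perp$.

\emph{Type $1$.} Here $X$ commutes with $\cV(H^\perp)$ and with $U$, so $X\in\cV_0(L)\subseteq\cC(L)$.

\emph{Type $-$.} By~\eqref{eq:haagV}, $X\in\cV(L)$. Some inextendible causal curve through $p$ misses $H^\perp$, and hence meets $H$. It cannot do so in $J^+(p)$, because $H^\perp$ meets $J^-(p)$. So $L$ meets $J^-(p)$ and has type $-$ or $1$. In either case $\cV(L)\subseteq\cC(L)$.

\emph{Type $+$.} Apply the same argument to $UXU^*$, with time reversed.

\emph{Type $0$.} Every inextendible causal curve through $p$ meets $H$, so $L$ has type $1$. A region $R_0\perp L$ lies in $H^\perp$, so $X$ commutes with $\cV_0(R_0)$. Next, the algebra $\cU'((H\cup G)^{\perp'})$ commutes with $U$, and lies in $\cV(H^\perp)$ by~\eqref{eq:perps}. It is therefore contained in $\cC(H^\perp)$, and $X$ commutes with it. Let $T\supseteq D(L)\cup G$ be a $g'$-region. The sets $D(L)$ and $G$ are connected and both contain $p$, so $H\cup G$ lies in one component of $T$. The Haag property of $\cU'$ gives $X\in\cU'(T)$. Thus $X\in\cW(L)=\cC(L)$.\qed

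\section{Proof of Proposition~\ref{prop:additive}}\label{app:additive}

Identify $N$ with $\RR\times\RR^d$, and let $B_r$ denote the closed Euclidean ball of radius $r$ about the origin. Translate $t$ and choose $r$ so that $t<-1$ on $\overline O$ and $J^+(\overline O)\cap(\{0\}\times\RR^d)\subseteq\{0\}\times B_r$. Let $\beta(x)$ be a smooth nonincreasing function of $|x|$ that equals $1$ on $B_{r+1}$ and vanishes outside $B_{r+2}$. Let $a\in C_c^\infty((0,2))$ satisfy $0\leq a\leq1$ and $a(1)=1$. For $t_1>0$ define
\[
F(t,x)=\big(t,\,(1-a(t/t_1)\beta(x))\,x\big),
\]
and extend $F$ to $M$ by the identity. This smooth map is the identity outside $Z=[0,2t_1]\times B_{r+2}$, maps $Z$ onto itself, and collapses $G=\{t_1\}\times B_{r+1}$ to $p=(t_1,0)$. It is proper and surjective, and its fibres are points or closed balls. Hence preimages of compact sets are compact, and preimages of connected open sets are connected.

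Fix $t_1$ so large that $\mathrm dF(\partial_t)$ is timelike throughout $Z$. Define $g'$ and $K$ by~\eqref{eq:metric}, where $\kappa\in C_c^\infty(N)$ is nonnegative, supported in $\{t>-1\}$ and equal to $\Lambda$ on $Z$. Then $O\subseteq M^-$. As $\Lambda\to\infty$, the $g'$-causal cones over $Z$ shrink uniformly to the direction of $\partial_t$. For large $\Lambda$, therefore, $O\subseteq D'(G)$, and $F$ maps inextendible $g'$-causal curves to inextendible $g$-causal curves.

It follows that $F^{-1}R$ is a $g'$-region for every region $R$, that $F^{-1}D(R)\subseteq D'(F^{-1}R)$, and that spacelike separated sets have $g'$-spacelike separated preimages. Hence
\[
\cV(R):=\cU'(F^{-1}R)
\]
is a theory on $(M,g)$. Since $F^{-1}R=R$ for exterior $R$, it is a coupled variant of $\cU$ with scattering map $\rho_\cU$.

As $O\subseteq D'(G)$ and $F(G)=\{p\}$, the algebra $\cU'(O)$ commutes with $\cV(R)$ for every region of type $0$, and is contained in $\cV(R)$ for every region of type $1$, whether exterior or not. This gives Theorem~\ref{thm:unitary}(ii) as before, and Lemma~\ref{lem:gate} gives part~(i). With the original choice of $\cW$, formula~\eqref{eq:C} becomes
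\begin{equation}\label{eq:Cadd}
\cC(R)=\begin{cases}\cV(R)&\text{unless $R$ has type }+,\\ U^*\cV(R)U&\text{unless $R$ has type }-,\end{cases}
\end{equation}
the two expressions agreeing for types $0$ and $1$.

Suppose that $\cU$ is additive. Covers pull back under $F$, so $\cV$ is additive. Let a connected region $R$ be the union of regions $R_i$. If $R$ misses $J^+(p)$ or $J^-(p)$, then one line of~\eqref{eq:Cadd} applies to $R$ and to all the $R_i$, so the $\cC(R_i)$ generate $\cC(R)$. Otherwise $p$ lies in some $R_i$. The algebra generated by the $\cC(R_i)$ then contains $U$, hence all the $\cV(R_i)$, and so equals $\cV(R)=\cC(R)$. Thus $\cC$ is additive.

Finally, suppose that $\cU$ has the Haag property, and let $H\subseteq L$ be as in Appendix~\ref{app:haag}, with $H$ causally convex. Applying~\eqref{eq:curves} to the images of $g'$-causal curves gives $(F^{-1}H)^{\perp'}\subseteq D'(F^{-1}(H^\perp))$. Since $F^{-1}H$ is compact and $F^{-1}L$ is connected, statement~\eqref{eq:haagV} holds for the present $\cV$. If $H^\perp$ has type $1$ or $\pm$, the argument of Appendix~\ref{app:haag} applies unchanged. If it has type $0$, then $L$ has type $1$, so $\cC$ agrees with $\cV$ on both $H^\perp$ and $L$, and~\eqref{eq:haagV} is the required statement.\qed

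\end{document}
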